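\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of convergence in law for the maximum\\
of the two-dimensional discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bramson, Ding and Zeitouni that the centered
maximum of the planar discrete Gaussian free field converges to a randomly shifted
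Gumbel law. The proof uses an exact splitting of the field, around any vertex, into a
Brownian motion and an independent remainder. The only result on extremes that we
assume is the value of the expected maximum up to a bounded error.
\end{abstract}

\section{Introduction}

Let $V_N=\{0,\dots,N-1\}^2$, and let $\{\eta_{v,N}:v\in V_N\}$ be the discrete Gaussian
free field (GFF) with Dirichlet boundary data. This is the centered Gaussian field whose
covariance is the Green function of simple random walk killed on hitting the boundary
vertices of $V_N$. Write $\eta_N^*=\max_v\eta_{v,N}$ and
\[
m_N=2\sqrt{2/\pi}\,\big(\log N-\tfrac38\log\log N\big).
\]
The leading order of $\eta_N^*$ was found in \cite{BDG01}. Bramson and Zeitouni
\cite[Theorem 1.2]{BZ12} proved that
\begin{equation}\label{eq-BZ}
\E\eta^*_{N}=m_{N}+O(1)\qquad\text{for }N=2^j,\ j\ge1,
\end{equation}
and deduced tightness using \cite{BDZ11}. Tail bounds and the geometry of near-maxima
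were then studied in \cite{Ding13,DZ14}. Building on these works, Bramson, Ding and
Zeitouni \cite[Theorems 1.1 and 2.5]{BDZ16} established the following result. Our
purpose is to derive it directly from \eqref{eq-BZ}.

\begin{theorem}\label{thm-main}
As $N\to\infty$ through all integers, $\eta_N^*-m_N$ converges in distribution to a
nondegenerate law. More precisely, there is a random variable $Z$, with $0<Z<\infty$
almost surely, such that
\[
\lim_{N\to\infty}\P(\eta_N^*-m_N\le x)=\E\exp\big(-Z\e^{-\sqrt{2\pi}\,x}\big)
\qquad\text{for all }x\in\R .
\]
\end{theorem}

The proof in \cite{BDZ16} compares the GFF with a modified branching random walk and
analyzes the latter by a refined second moment method. That approach was extended to
general logarithmically correlated fields in \cite{DRZ17}; see \cite{Madaule15} for
star-scale invariant fields. A different proof for the GFF is given in Biskup's lecture
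notes \cite[Lecture 12]{Biskup20}. It relies on the concentric decomposition of Biskup
and Louidor \cite{BL18} (see also \cite{GL20}), which represents the field near a vertex
by a random walk together with several correction fields, some of which involve the
steps of the walk.

Our argument runs as follows. Fix a vertex $x$, and let $G$ be the Green function. The
kernel
\[
G(y,y')-G(x,y)\wedge G(x,y')
\]
is positive semidefinite, by one application of the Cauchy--Schwarz inequality.
Consequently, the GFF is \emph{exactly} a Brownian motion evaluated at the times
$G(x,y)$, plus an independent field. Given its height, $x$ is therefore the maximizer
precisely when a Brownian bridge passes above a set of obstacles that is independent of
the bridge. The obstacles lie close to a horizontal line, so the probability of this event
can be read off from the reflection principle. Summing over $x$ gives the sharp right
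tail of the maximum. No second moment is needed, since the events being summed are
disjoint. The same computation gives the probability that the field crosses a Lipschitz
surface. We apply it in $K^2$ sub-boxes, with the surface determined by the harmonic
extension of the field from their boundaries, and multiply the resulting probabilities.
Beyond what is contained in \eqref{eq-BZ}, we use no branching random walk, no Gaussian
comparison inequality, no information on pairs of near-maxima, and no extremal process.

Several ingredients come from earlier work. The plan of first finding the tail and then
passing to sub-boxes is that of \cite{BDZ16}. Conditioning on the maximizer, and
controlling the resulting ballot problem by a single random integer, are ideas of
\cite{BL18,Biskup20}, which are the works closest to ours. The splitting above is a
lattice version of the radial--lateral decomposition of the continuum field
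\cite{DMS21}. Its Brownian motion can be thought of as the average of the metric graph
field of \cite{Lupu16} over the level sets of $G(x,\cdot)$; Brownian motions attached to
growing subgraphs also appear in \cite{HMP26}. We do not know a reference for the
splitting in the form used here. What we add is its use in place of the concentric
decomposition, and the tail estimate for Lipschitz surfaces, which removes the coupling
and continuity arguments of \cite{BDZ16}.

Section \ref{sec-limit} states the tail estimate and describes the limit. Section
\ref{sec-prelim} collects elementary bounds, and the tail estimate is proved in Section
\ref{sec-tail}. Two reductions, in Section \ref{sec-two}, lead to the proof of Theorem
\ref{thm-main} in Section \ref{sec-proof}.

\medskip
\noindent{\bf Notation.}
For finite $U\subset\Z^2$, let $G_U$ be $\pi/2$ times the Green function of simple random
walk killed on leaving $U$. Let $h^U$ be the centered Gaussian field on $\Z^2$ with
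covariance $G_U$; it vanishes off $U$. Put
\[
D_N=(0,N)^2\cap\Z^2,\qquad h=h^{D_N},\qquad M_N=\max_{\Z^2}h,\qquad n=\log N,
\]
and set $b(s)=2s-\frac34\log(1+s)$ and $b_N=b(n)$. Then $\eta^*_{N+1}$ has the law of
$\sqrt{2/\pi}\,M_N$, and $m_{N+1}-\sqrt{2/\pi}\,b_N\to0$.

A \emph{box of side $L\ge2$} is a translate $B$ of $D_L$. We write $o_B$ for a vertex
closest to its center, and $B^\delta=\{y\in B: d_\infty(y,\Z^2\setminus B)\ge\delta L\}$.
The \emph{core} of $B$ is $B^{1/4}$. Throughout, $\delta\in(0,1/8]$, and
\[
\gamma_B(y)=G_B(y,y)-\log L,\qquad
\|f\|_B=\max_{y\ne y'\in B^\delta}\frac{L\,|f(y)-f(y')|}{|y-y'|}.
\]
Unless we say otherwise, the positive constants $c,C$, and those implicit in $\lesssim$,
$\asymp$ and $O(\cdot)$, depend at most on $\delta$. Further dependence is shown by a
subscript.

\section{The coarse field and the form of the limit}\label{sec-limit}

For $U\subset V$, the Markov property of the GFF states that $h^V=h^U+\varphi$, where the
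two terms are independent and $\varphi$ is the function that is harmonic in $U$ and equal
to $h^V$ off $U$.

Fix an integer $K\ge2$, and set $k=\log K$ and $L=\lfloor N/K\rfloor$. Define
\begin{equation}\label{eq-boxes}
B_i=D_L+Li\quad\big(i\in\{0,\dots,K-1\}^2\big),\qquad
U=\bigcup_iB_i,\qquad U^\delta=\bigcup_iB_i^\delta ,
\end{equation}
and write $h=h^U+\varphi$. As in \cite{BDZ16}, we call $\varphi$ the coarse field. The
boxes are pairwise nonadjacent, so the restrictions of $h^U$ to them are independent
copies of $h^{D_L}$. Given $\varphi$, the event that the maximum is large thus asks one of
these copies to cross a given surface. The next proposition, proved in Section
\ref{sec-tail}, evaluates the probability of such a crossing. For $f:D_N^\delta\to\R$, let
\[
p_N(f)=\P\big(h(y)>b_N+f(y)\text{ for some }y\in D_N^\delta\big).
\]

\begin{prop}\label{prop-tail}
There is a constant $\alpha>0$ with the following property. Fix $\delta$ and
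$\eps\in(0,1)$. If $R$ is large enough, $\Lambda<\infty$, and
$N\ge N_0(\delta,\eps,R,\Lambda)$, then every $f$ satisfying
\begin{equation}\label{eq-f}
R(1+\|f\|_{D_N})\le f\le\Lambda\quad\text{on }D_N^\delta
\end{equation}
has $p_N(f)\le\eps$ and $|p_N(f)/I_N(f)-1|\le\eps$, where
\[
I_N(f)=\frac{\alpha}{N^2}\sum_{y\in D_N^\delta}\e^{2\gamma_{D_N}(y)}f(y)\,\e^{-2f(y)} .
\]
\end{prop}

Since $b_N-b_L\to2k$ as $N\to\infty$, the relevant surface is $2k-\varphi$, up to a
constant. This suggests the definition
\[
Z_{N,K,\delta}=\frac{\alpha}{L^2}\sum_i\sum_{y\in B_i^\delta}
\e^{2\gamma_{B_i}(y)}\,(2k-\varphi(y))_+\,\e^{-2(2k-\varphi(y))}.
\]

\begin{theorem}\label{thm-limit}
For fixed $K$ and $\delta$, $Z_{N,K,\delta}$ converges in law, as $N\to\infty$, to a random
variable $Z_{K,\delta}$. For every $t\in\R$,
\begin{equation}\label{eq-limit}
\lim_{\delta\searrow0}\limsup_{K\to\infty}\limsup_{N\to\infty}
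\big|\P(M_N\le b_N+t)-\E\exp(-\e^{-2t}Z_{K,\delta})\big|=0 .
\end{equation}
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

\subsection{Green functions and harmonic extensions}

Let $a$ be $\pi/2$ times the potential kernel of simple random walk. It vanishes at $0$.
Away from $0$, it is harmonic, is at least $\pi/2$, and satisfies
$a(y)=\log|y|+c_0+O(|y|^{-2})$ for some $c_0\in\R$. If $\xi_U$ is the first vertex outside
$U$ visited by a walk started at $y$, then
\begin{equation}\label{eq-green}
G_U(y,w)=H_U(y,w)-a(y-w),\qquad\text{where }H_U(y,w)=\E^y a(\xi_U-w).
\end{equation}
(See \cite[Sections 4.4 and 4.6]{LL10}.) In particular, $H_U$ is symmetric. We record three
consequences of the expansion of $a$. First, if $w$ and $w'$ are at distance at least $\rho$
from $\Z^2\setminus U$, then
\begin{equation}\label{eq-lip}
|H_U(y,w)-H_U(y,w')|\lesssim|w-w'|/\rho .
\end{equation}
Second,
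\begin{equation}\label{eq-size}
H_{D_N}\le n+C\ \text{ on }D_N\times D_N,\qquad
H_{D_N}=n+O(1)\ \text{ on }D_N^{\delta/2}\times D_N^{\delta/2}.
\end{equation}
Third, by the convergence of the walk to Brownian motion (see
\cite[Section 1.3]{Biskup20}), there is a continuous function $H$ on
$(0,1)^2\times(0,1)^2$ such that
\begin{equation}\label{eq-conv}
H_{D_N}(y,w)=n+H(y/N,w/N)+o(1)\quad\text{uniformly in }y,w\in D_N^\delta .
\end{equation}

We also need the interior gradient estimate for a function $u$ that is harmonic in a box
$B$:
\begin{equation}\label{eq-grad}
\|u\|_B\lesssim\avg_{w\in B^{\delta/2}}|u(w)|,
\end{equation}
where $\avg$ denotes the arithmetic mean. This is the combination of the difference
estimate with the bound $C/\rho$ on the exit probabilities from a disc of radius $\rho$;
see \cite[Section 6.3]{LL10}.

\begin{lemma}\label{lem-harm}
Let $B\subset D_N$ be a box, and put $\varphi=h-h^B$, $X=\varphi(o_B)$ and
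$Y_w=\varphi(w)-X$. Then $\var Y_w$ and $\cov(X,Y_w)$ are $O(1)$ for $w\in B^{\delta/2}$.
Moreover, $\|\varphi\|_B\lesssim\avg_{w\in B^{\delta/2}}|Y_w|$ and
$\E\e^{\|\varphi\|_B}\lesssim1$.
\end{lemma}

\begin{proof}
The covariance of $\varphi$ is $H_{D_N}-H_B$. By \eqref{eq-lip} and symmetry, it equals
$\var X+O(1)$ on $B^{\delta/2}\times B^{\delta/2}$, which gives the first claim. For the
others, apply \eqref{eq-grad} to $\varphi-X$, and then Jensen's inequality.
\end{proof}

\subsection{Rough bounds on the tails}

The next lemma is the only place where \eqref{eq-BZ} is used. Sharper bounds on $M_N$ are
known \cite{Ding13,DZ14}, but a variant of the Dekking--Host argument \cite{DH91,BDZ11}
gives all that we need.

\begin{lemma}\label{lem-rough}
There are absolute constants $c,C$ such that, for $N\ge2$ and $t\ge0$, with $Q$ the core
of $D_N$,
\[
\P(M_N>b_N+t)+\P\big(\max_Qh<b_N-t\big)\le C\e^{-ct}.
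\]
\end{lemma}

\begin{proof}
For any $U\subset D_N$, write $h=h^U+\varphi$. The field $h'=h^U-\varphi$ has the same law
as $h$, and for every set $A$,
\begin{equation}\label{eq-flip}
2\max_Ah^U\le\max_Ah+\max_Ah' .
\end{equation}
In particular, $\E\max h^U\le\E M_N$. So $\E M_N$ is nondecreasing in $N$, and
\eqref{eq-BZ} gives $\E M_N=b_N+O(1)$ for all $N$.

Let $X_1,X_2,\dots$ be independent copies of $M_L-b_L$. Taking $N=KL$ and $U$ as in
\eqref{eq-boxes}, we obtain
\[
\E\max_{i\le K^2}X_i\le2\log K+C .
\]
Since $\E\max(X_1,X_2)=\E X_1+\frac12\E|X_1-X_2|$ and $\E X_1=O(1)$, the case $K=2$ shows
that $\E|X_1|\le C$. If $t>0$ and $\P(X_1>t)\ge K^{-2}$, then $\max_{i\le K^2}X_i$ exceeds $t$
with probability at least $1/2$. Its mean is then at least $t/2-\E|X_1|$, which forces
$t\le4\log K+C$. This proves the bound on the upper tail.

For the lower tail, we may assume that $t$ is large. Set $K=\lceil\sqrt t\,\rceil$. If
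$N<8K$, the Gaussian tail of $h(o_{D_N})$ already gives the bound. Otherwise, let $U$ be a
union of $K^2$ nonadjacent boxes of side $\lfloor N/4K\rfloor$ that lie in $Q$ together with
their boundaries. Since $\E|X_1|\le C$, with probability at least $1-2^{-K^2}$ we have
$\max_Qh^U\ge b_N-2\log K-C$. With probability at least $1-C\e^{-ct}$, we have
$\max h'\le b_N+t/2$. When both hold, \eqref{eq-flip} gives
$\max_Qh\ge b_N-4\log K-C-t/2\ge b_N-t$.
\end{proof}

\subsection{A Brownian bridge estimate}

Under $\P_{u,v}$, let $\beta$ be a Brownian bridge from $u$ to $v$ on $[0,\tau]$. By the
reflection principle,
\begin{equation}\label{eq-reflect}
\P_{u,v}(\beta\ge0)=1-\e^{-2u_+v_+/\tau}.
\end{equation}
Bending the barrier slowly has little effect on this probability. Estimates of this kind go
back to \cite{Novikov81,Bramson83}, and the change of measure below is Novikov's method.

\begin{lemma}\label{lem-bridge}
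Fix $C_1>0$. There are $\rho_0\ge1$ and numbers $\eps_\rho\le1/2$, with $\eps_\rho\to0$ as
$\rho\to\infty$, such that the following holds for all $\rho\ge\rho_0$, $\tau>0$ and
$u,v\in\R$. Put $\psi(s)=(\rho+s\wedge(\tau-s))^{1/8}$ and $\theta=\rho^{1/8}$. Then
\begin{equation}\label{eq-bridge-low}
\P_{u,v}(\beta\ge\psi)\ge(1-\eps_\rho)\big(1-\e^{-2(u-\theta)_+(v-\theta)_+/\tau}\big).
\end{equation}
If the finite set $\mathcal T\subset[0,\tau]$ meets every subinterval of length $C_1$, then
\begin{equation}\label{eq-bridge-up}
\P_{u,v}(\beta\ge-\psi\text{ on }\mathcal T)\le(1+\eps_\rho)\,
\frac{2(u_++2\theta)(v_++2\theta)}{\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be either $\psi-\theta$ or $2(\psi-\theta)$; it is concave and vanishes at $0$ and
$\tau$. Suppose that $u,v>0$, and let $l$ be the linear function joining them. By the
Cameron--Martin formula and an integration by parts,
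\[
\P_{u,v}(\beta\ge F)=\E_{u,v}\Big[\exp\Big(-\int(\beta-l)\,d\mu-\tfrac12\int (F')^2\,ds\Big);\
\beta\ge0\Big],
\]
where $\mu=-F''$ is a positive measure on $(0,\tau)$. Conditioned on $\beta\ge0$, the process
$\beta$ is a three-dimensional Bessel bridge. That is, it is the modulus of a Brownian
bridge in $\R^3$ from a point of modulus $u$ to a random point of modulus $v$. The triangle
inequality therefore gives
\[
\E_{u,v}\big(\beta(s)-l(s)\mid\beta\ge0\big)\le\sqrt{3\,(s\wedge(\tau-s))}.
\]
Moreover,
\[
\int\sqrt{s\wedge(\tau-s)}\,d\mu=\int_0^{\tau/2}\frac{F'(s)}{\sqrt s}\,ds\lesssim\rho^{-3/8},
\qquad\int (F')^2\,ds\lesssim\rho^{-3/4}.
\]
By Jensen's inequality,
\begin{equation}\label{eq-CM}
\P_{u,v}(\beta\ge F)\ge\exp(-C\rho^{-3/8})\,\P_{u,v}(\beta\ge0).
\end{equation}
After a vertical shift by $\theta$, this proves \eqref{eq-bridge-low}. Gaussian measures are
log-concave \cite{Prekopa73}, so
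$\P_{u,v}(\beta\ge F)\,\P_{u,v}(\beta\ge-F)\le\P_{u,v}(\beta\ge0)^2$. Together with
\eqref{eq-CM}, this yields
\begin{equation}\label{eq-CM2}
\P_{u,v}(\beta\ge-F)\le\exp(C\rho^{-3/8})\,\P_{u,v}(\beta\ge0).
\end{equation}

To prove \eqref{eq-bridge-up}, we may assume by monotonicity that $u,v\ge0$, and then that
$0,\tau\in\mathcal T$. Let $\bar\beta$ be the linear interpolation of $\beta$ between the
points of $\mathcal T$. If $\beta\ge-\psi$ on $\mathcal T$, then $\bar\beta\ge-\psi$ everywhere,
by concavity. The process $\beta-\bar\beta$ is independent of $\bar\beta$, and is a bridge
from $0$ to $0$ on each gap $I$ of $\mathcal T$. Since $|I|\le C_1$, the probability that it
goes below $-\psi$ is at most
\[
\sum_I\exp\big(-2\min_I\psi^2/|I|\big)\lesssim_{C_1}\int_0^\tau\psi^{-16}\,ds\le2/\rho .
\]
Hence
$\big(1-O_{C_1}(1/\rho)\big)\,\P_{u,v}(\beta\ge-\psi\text{ on }\mathcal T)\le
\P_{u,v}(\beta\ge-2\psi)$. Now shift by $2\theta$, and apply \eqref{eq-CM2} and
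\eqref{eq-reflect}.
\end{proof}

\section{The right tail of the maximum}\label{sec-tail}

This section proves Proposition \ref{prop-tail}. We write $G=G_{D_N}$,
$\gamma=\gamma_{D_N}$ and $S=D_N^\delta$, and assume that $N$ is large in terms of $\delta$.
For a vertex $x\in S$, which we mostly suppress from the notation, put
\[
T=G(x,x)=n+\gamma(x),\qquad s_y=T-G(x,y)\in[0,T].
\]
All estimates will be uniform in $x$. By \eqref{eq-size}, $\gamma(x)=O(1)$. By
\eqref{eq-green} and \eqref{eq-lip}, for $y\in D_N^{\delta/2}\setminus\{x\}$,
\begin{equation}\label{eq-s}
s_y=a(y-x)+O(|y-x|/N),\qquad\text{and so}\qquad s_y=\log|y-x|+O(1),\quad s_y\ge1 .
\end{equation}

\subsection{An exact radial decomposition}

\begin{lemma}\label{lem-radial}
The field $h$ can be constructed as
\begin{equation}\label{eq-radial}
h(y)=W(T)-W(s_y)+\ell(y),
\end{equation}
where $W$ is a standard Brownian motion and $\ell$ is an independent centered Gaussian field
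with $\ell(x)=0$.
\end{lemma}

\begin{proof}
Let $g=G(x,\cdot)$. The field $W(T)-W(s_y)$ has covariance $g(y)\wedge g(y')$. It therefore
suffices to show that $G(y,y')-g(y)\wedge g(y')$, which vanishes at $(x,x)$, is positive
semidefinite.

Let $\mu$ be a signed measure on $D_N$, and put $u=\sum_y\mu(y)G(y,\cdot)$. Then
$\frac1{2\pi}\sum_{w\sim y}(u(y)-u(w))=\mu(y)$ for $y\in D_N$. For $0\le t<T$, let
$\mathcal C_t$ be the set of edges $e=(y,w)$ with $g(y)>t\ge g(w)$, and write
$\nabla u(e)=u(y)-u(w)$. Summing over the set $\{g>t\}$, which contains $x$, gives
\[
\mu(g>t)=\frac1{2\pi}\sum_{e\in\mathcal C_t}\nabla u(e),\qquad
1=\frac1{2\pi}\sum_{e\in\mathcal C_t}\nabla g(e);
\]
the second identity is the case $\mu=\delta_x$ of the first. Since $\nabla g>0$ on
$\mathcal C_t$, the Cauchy--Schwarz inequality gives
\[
\mu(g>t)^2\le\frac1{2\pi}\sum_{e\in\mathcal C_t}\frac{(\nabla u(e))^2}{\nabla g(e)} .
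\]
An edge $e$ belongs to $\mathcal C_t$ for an interval of values of $t$ of length
$|\nabla g(e)|$. Integrating over $t$, we obtain
\[
\sum_{y,y'}\mu(y)\mu(y')\big(g(y)\wedge g(y')\big)=\int_0^T\mu(g>t)^2\,dt
\le\frac1{2\pi}\sum_e(\nabla u(e))^2=\sum_{y,y'}\mu(y)\mu(y')G(y,y').\qedhere
\]
\end{proof}

Given $h(x)=W(T)=b_N+z$, the process $\beta(s)=W(s)-b_Ns/T$ is a Brownian bridge from $0$ to
$z$ on $[0,T]$, independent of $\ell$, and
\begin{equation}\label{eq-diff}
h(x)-h(y)=\beta(s_y)-d_y,\qquad\text{where }d_y=\ell(y)-b_Ns_y/T .
\end{equation}
We think of the points $(s_y,d_y)$ as obstacles that the bridge must clear.

\subsection{The height of the obstacles}

Put $\psi_r(s)=(r+s\wedge(T-s))^{1/8}$. Given a constant $C_1$, call $r\ge1$ \emph{good} if
\begin{itemize}
\item[(i)] $d_y\le\psi_r(s_y)$ for all $y\in S\setminus\{x\}$, and
\item[(ii)] the set $\{s_y: y\in S\setminus\{x\},\ d_y\ge-\psi_r(s_y)\}$ meets every subinterval
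of $[0,T]$ of length $C_1$.
\end{itemize}
This property depends only on $\ell$, and it is preserved when $r$ increases.

\begin{lemma}\label{lem-good}
For a suitable $C_1=C_1(\delta)$, we have $\P(r\text{ is not good})\lesssim r^{-2}$.
\end{lemma}

\begin{proof}
The annuli $A_j=\{y\in S:\e^{j-1}\le|y-x|<\e^j\}$, for integers $1\le j\le n+2$, partition
$S\setminus\{x\}$. Choose $j_0=j_0(\delta)$ so that $L_j=\lfloor\delta\e^j/100\rfloor\ge4$ for
$j\ge j_0$. We claim that, for $t\ge0$,
\begin{equation}\label{eq-annulus}
\begin{aligned}
\P\big(\max_{A_j}\ell>b(j)+t\big)&\lesssim\e^{-ct}&&\text{for all }j,\\
\P\big(\max_{A_j}\ell<b(j)-t\big)&\lesssim\e^{-ct}&&\text{for }j_0\le j\le n-2 .
\end{aligned}
\end{equation}
For $j<j_0$, the set $A_j$ has $O(1)$ points, and at each of them
$\var\ell(y)=G(y,y)-G(x,y)=O(1)$. So let $j\ge j_0$. Then $A_j$ can be covered by the cores of
$O(1)$ boxes of side $L_j$. If $j\le n-2$, it also contains such a core, because $S$ contains a
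square of side $N/3$ with a corner at $x$. It therefore suffices to bound both tails of
$\max_{B^{1/4}}\ell-b(j)$, where $B$ is a box of side $L_j$ whose core meets $A_j$.

The box $B$ and its boundary lie in $D_N^{\delta/2}$, at distance $\asymp\e^j$ from $x$. On this
set, \eqref{eq-s} gives $s_w=j+O(1)$ and $G(x,w)=n-j+O(1)$. Put $o=o_B$, $\varphi=h-h^B$ and
$Y=W(T)-W(s_o)$. By \eqref{eq-radial},
\[
\ell(y)=h^B(y)+[\varphi(y)-\varphi(o)]+[W(s_y)-W(s_o)]+[\varphi(o)-Y].
\]
By Lemma \ref{lem-rough}, $\max_{B^{1/4}}h^B-b(j)$ has exponential tails on both sides. We check
that the maximal modulus of each bracket over the core also has an exponential tail. For the
first bracket, this follows from Lemma \ref{lem-harm}. The second is bounded by the oscillation
of $W$ over an interval of length $O(1)$. The third is a centered Gaussian variable. We have
$\var Y=G(x,o)=n-j+O(1)$ and, by \eqref{eq-size}, $\var\varphi(o)=n-j+O(1)$. Moreover,
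$\varphi(o)$ is a convex combination of the values $h(w)$ on the boundary of $B$, and for these
$\cov(h(w),Y)=G(x,w)\wedge G(x,o)=n-j+O(1)$. Hence $\var(\varphi(o)-Y)=O(1)$, and
\eqref{eq-annulus} follows.

Let $j^*=(j\wedge(n-j))_+$. For $j\le n$, concavity of the logarithm gives
\[
0\le\log(1+j)-\tfrac jn\log(1+n)\le\log(1+j^*).
\]
Thus, for all $j$ and $y\in A_j$,
\[
b_Ns_y/T=b(j)+O(\log(2+j^*)),\qquad s_y\wedge(T-s_y)=j^*+O(1).
\]
Let $r$ be large, and apply \eqref{eq-annulus} with $t=\frac12(r+j^*)^{1/8}$ for each $j$. Outside
an event of probability at most $C\sum_j\exp(-c(r+j^*)^{1/8})\lesssim r^{-2}$, (i) holds, and each
$A_j$ with $j_0\le j\le n-2$ contains a vertex $y$ with $d_y\ge-\psi_r(s_y)$. Since $s_y=j+O(1)$,
this gives (ii) when $C_1$ is large enough.
\end{proof}

From now on, Lemma \ref{lem-bridge} is used with this $C_1$. Let $J$ be the smallest good integer
that is at least $\rho_0$. It is independent of $\beta$, and $\P(J>r)\lesssim r^{-2}$.

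\subsection{The probability that a given vertex is the maximizer}

By \eqref{eq-diff}, the conditional probability that $x$ maximizes $h$ over $S$, given
$h(x)=b_N+z$, is
\[
q(x,z)=\P(E),\qquad\text{where }E=\{\beta(s_y)\ge d_y\text{ for all }y\in S\setminus\{x\}\}.
\]
It is nondecreasing in $z$. Let $S^\circ$ be the set of vertices of $S$ at distance at least
$\sqrt N$ from $\Z^2\setminus S$.

\begin{prop}\label{prop-q}
For all $x\in S$ and $z\in\R$,
\begin{equation}\label{eq-q-up}
Tq(x,z)\lesssim1+z_+ .
\end{equation}
There is a constant $\kappa\in(0,\infty)$, not depending on $\delta$, such that
\begin{equation}\label{eq-q}
\lim_{z\to\infty}\limsup_{N\to\infty}\max_{x\in S^\circ}\big|Tq(x,z)/z-\kappa\big|=0 .
\end{equation}
\end{prop}

\begin{proof}
Condition on $\ell$. By (ii) and \eqref{eq-bridge-up}, with $\rho=J$,
\begin{equation}\label{eq-cond}
T\,\P(E\mid\ell)\lesssim J^{1/4}(1+z_+).
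\end{equation}
Taking expectations gives \eqref{eq-q-up}.

For \eqref{eq-q}, fix a real number $r\ge\rho_0$ that is not a value of $a$, put
$\theta=(2r)^{1/8}$, and fix $z>\theta$. Let $E_r$ be the event that $\beta(s_y)\ge d_y$ for all
$y\in S\setminus\{x\}$ with $s_y\le r$. We treat the time intervals $[0,r]$ and $[r,T]$
separately.

\medskip
\noindent{\bf Step 1: the interval $[0,r]$.}
Let $N\to\infty$; the limits in this step are uniform in $x\in S^\circ$. By \eqref{eq-s}, the
vertices involved in $E_r$ are eventually the points $x+w$ with $0<a(w)<r$, and
$s_{x+w}\to a(w)$. Also, $b_N/T\to2$, and $\beta$ converges on $[0,r]$ to Brownian motion.
Finally, by \eqref{eq-green} and \eqref{eq-lip},
\[
\cov\big(\ell(x+w),\ell(x+w')\big)=G(x+w,x+w')-T+s_{x+w}\vee s_{x+w'}
\ \longrightarrow\ a(w)\vee a(w')-a(w-w').
\]
So the Gaussian vector formed by $\beta(r)$ and the finitely many variables $\beta(s_y)-d_y$
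converges in law, and each coordinate of the limit has positive variance. Consequently,
\begin{equation}\label{eq-kappa}
2\,\E\big[\beta(r)_+;E_r\big]\longrightarrow\kappa_r ,
\end{equation}
where $\kappa_r<\infty$ depends only on $r$.

On $\{J\le r\}$, the number $r$ is good, and $\psi_r\le\theta$ on $[0,r]$. Condition on $\ell$
and $\beta(r)$, and apply \eqref{eq-bridge-up} on $[0,r]$ with $\rho=2r$. For large $N$, this
gives
\begin{equation}\label{eq-Er}
\P(E_r,\,J\le r)\lesssim\theta\big(\E\beta(r)_++\theta\big)/r\lesssim\theta/\sqrt r .
\end{equation}

\medskip
\noindent{\bf Step 2: the interval $[r,T]$.}
On this interval, $\psi_r(s)\le(2r+(s-r)\wedge(T-s))^{1/8}$. Condition on $\ell$ and on
$\beta|_{[0,r]}$, and apply Lemma \ref{lem-bridge} on $[r,T]$ with $\rho=2r$, using (i) for the
lower bound and (ii) for the upper bound. On $E_r\cap\{J\le r\}$, the conditional probability of
$E$ lies between
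\[
(1-\eps_{2r})\Big(1-\exp\Big(-\frac{2(\beta(r)-\theta)_+(z-\theta)}{T-r}\Big)\Big)
\qquad\text{and}\qquad
(1+\eps_{2r})\frac{2(\beta(r)_++2\theta)(z+2\theta)}{T-r}.
\]
Multiply by $T/z$ and integrate over $E_r\cap\{J\le r\}$. Then let $N\to\infty$, using
$u-u^2\le1-\e^{-u}$ for $u\ge0$, and afterwards let $z\to\infty$. To compare the result with
\eqref{eq-kappa}, we must account for three errors.
\begin{itemize}
\item Replacing $(\beta(r)-\theta)_+$ or $\beta(r)_++2\theta$ by $\beta(r)_+$ costs
$O(\theta^2/\sqrt r)=O(r^{-1/4})$, by \eqref{eq-Er}.
\item Removing the restriction $J\le r$ from the expectation costs at most
$C\,\E\beta(r)_+\,\P(J>r)\lesssim r^{-3/2}$, by independence.
\item The event $E\cap\{J>r\}$ contributes at most $C\,\E[J^{1/4};J>r]\lesssim r^{-7/4}$, by
\eqref{eq-cond}.
\end{itemize}
We conclude that
\[
\limsup_{z\to\infty}\limsup_{N\to\infty}\max_{x\in S^\circ}\big|Tq(x,z)/z-\kappa_r\big|
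\le\eps_{2r}\kappa_r+Cr^{-1/4}.
\]
Together with \eqref{eq-q-up}, this shows that $\kappa_r$ is bounded. The right side therefore
tends to $0$ as $r\to\infty$. Since $q$ does not depend on $r$, the numbers $\kappa_r$ satisfy the
Cauchy criterion, and their limit $\kappa$ satisfies \eqref{eq-q}.

It remains to see that $\kappa>0$. Fix $r$ with $\P(J\le r)\ge1/2$ for all $N$ and $x$. Since
$s_y\ge1$ for $y\ne x$, the event $E$ occurs whenever $J\le r$ and $\beta\ge\psi_r$ on $[1,T]$.
Applying \eqref{eq-bridge-low} on $[1,T]$, with $\rho=2r$, gives
\[
\liminf_{N\to\infty}\min_{x\in S}Tq(x,z)\ge\tfrac12(z-\theta)\,\E(W(1)-\theta)_+ ,
\]
so $\kappa>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-tail}}

Let $\nu_x$ be the density of $h(x)-b_N$, and put $\zeta=b_N+z-2T=z+O(\log n)$. Expanding the
square $(2T+\zeta)^2$ gives
\begin{equation}\label{eq-density}
\nu_x(z)=\frac{(1+n)^{3/2}}{\sqrt{2\pi T}\,N^2}\,\e^{2\gamma(x)-2z}\,\e^{-\zeta^2/2T}
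=\frac{(1+o(1))\,T}{\sqrt{2\pi}\,N^2}\,\e^{2\gamma(x)-2z}\,\e^{-\zeta^2/2T},
\end{equation}
where the $o(1)$ is uniform in $x$ and $z$. The last factor is at most $1$, and it tends to $1$
uniformly for bounded $z$.

Put $\omega=\|f\|_{D_N}$. By \eqref{eq-s}, $s_y\gtrsim1+\log|y-x|$ for $y\in S\setminus\{x\}$.
Since $u/(1+\log u)$ increases for $u\ge1$, there is a constant $C_2$ such that
\[
|f(x)-f(y)|\le\omega|y-x|/N\le C_2\,\omega\,s_y/T\qquad\text{for all }y\in S .
\]
Now, adding a constant $u$ to $z$ adds $us_y/T$ to the right side of \eqref{eq-diff}. So, given
$h(x)=b_N+z$, the probability that $x$ maximizes $h-f$ over $S$ lies between $q(x,z-C_2\omega)$
and $q(x,z+C_2\omega)$. The maximizer is almost surely unique. Summing over its position, we find
that $p_N(f)$ lies between the two quantities
\begin{equation}\label{eq-sum}
\sum_{x\in S}\int_{f(x)}^\infty\nu_x(z)\,q(x,z\pm C_2\omega)\,dz .
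\end{equation}

Assume \eqref{eq-f}, with $R$ large. Then $z\pm C_2\omega=z(1+O(1/R))$ throughout the range of
integration. By \eqref{eq-q-up} and \eqref{eq-density}, the range $z>2f(x)$ contributes
$O(\e^{-2R})I_N(f)$. The vertices of $S\setminus S^\circ$ contribute $O(N^{-1/2})$ to
\eqref{eq-sum} and to $I_N(f)$, which is negligible because $I_N(f)\gtrsim_\Lambda1$. In the
remaining range, $z'=z\pm C_2\omega$ lies in $[R/2,3\Lambda]$. Apply \eqref{eq-q} at the finitely
many integers in $[R/2-1,3\Lambda+1]$, and use the monotonicity of $q$. For all large $N$, this
gives $|Tq(x,z')/(\kappa z)-1|\le\eps_R'$, where $\eps'_R$ does not depend on $\Lambda$ and tends
to $0$ as $R\to\infty$. Finally,
\[
\int_{f(x)}^{2f(x)}z\e^{-2z}\,dz=\tfrac12f(x)\e^{-2f(x)}\big(1+O(1/R)\big).
\]
With $\alpha=\kappa/(2\sqrt{2\pi})$, both quantities in \eqref{eq-sum} are therefore within
$\eps I_N(f)$ of $I_N(f)$, once $R$ and then $N$ are large. Since $I_N(f)\lesssim R\e^{-2R}$, we
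also have $p_N(f)\le\eps$. \qed

\medskip
For use in the next section, we note another consequence of \eqref{eq-q-up} and
\eqref{eq-density}. For any $A\subset D_N^\delta$ and $t\in\R$,
\begin{equation}\label{eq-subset}
\P\big(\max_Ah=M_N>b_N+t\big)\le\sum_{x\in A}\int_t^\infty\nu_x(z)q(x,z)\,dz
\lesssim_t\frac{|A|}{N^2}.
\end{equation}

\section{Two reductions}\label{sec-two}

We return to the boxes \eqref{eq-boxes} and the coarse field $\varphi$. Proposition
\ref{prop-boundary} allows us to ignore the vertices outside $U^\delta$. Proposition
\ref{prop-coarse} shows that the surface $2k-\varphi$ satisfies the lower bound in \eqref{eq-f} in
all boxes simultaneously.

\begin{prop}\label{prop-boundary}
For every $t\in\R$,
\[
\lim_{\delta\searrow0}\limsup_{K\to\infty}\limsup_{N\to\infty}
\P\big(\max_{U^\delta}h\le b_N+t<M_N\big)=0 .
\]
\end{prop}

\begin{proof}
In this proof, no constant depends on $\delta$. Fix a small $\sigma>0$, and put
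$\Delta=D_N\setminus D_N^\sigma$. For large $N$, on the event in question the maximum is attained
in $D_N^\sigma\setminus U^\delta$ or in $\Delta$. The first set has at most $(4\delta+o(1))N^2$
points. By \eqref{eq-subset}, with $\sigma$ in place of $\delta$, it contributes
$O_{\sigma,t}(\delta)$ in the limit. It remains to show that
\begin{equation}\label{eq-strip}
\lim_{\sigma\searrow0}\limsup_{N\to\infty}\P\big(\max_\Delta h>b_N+t\big)=0 .
\end{equation}

For $y\in\Delta$, let $\bar y$ be its mirror image in the nearest side of $[0,N]^2$. Every point
of $[0,N]^2$ is at least as close to $y$ as to $\bar y$, and $a(\cdot-\bar y)$ is harmonic in
$D_N$. So, by \eqref{eq-green},
\[
G_{D_N}(y,y)\le\E^ya(\xi_{D_N}-\bar y)+C=a(y-\bar y)+C\le\log(\sigma N)+C .
\]
Let $V$ be the box of side $3N$ that is concentric with $D_N$. By the Markov property and
\eqref{eq-size}, the field $h^V-h$ is independent of $h$, and its variance on $\Delta$ is at least
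$v_\sigma=\log(1/\sigma)-C$. Evaluating it at the maximizer of $h$ over $\Delta$, we obtain
\[
\P\big(M_{3N}>b_N+t+\sqrt{v_\sigma}\big)\ge\P(W(1)>1)\,\P\big(\max_\Delta h>b_N+t\big).
\]
Since $v_\sigma\to\infty$, \eqref{eq-strip} follows from Lemma \ref{lem-rough}.
\end{proof}

\begin{prop}\label{prop-coarse}
Fix $\delta$ and $R\ge1$. If $k\ge R+1$ and $N\ge2K$, then
\[
\P\big(2k-\varphi(y)<R(1+\|\varphi\|_{B_i})\text{ for some $i$ and some }y\in B_i^\delta\big)
\lesssim_Rk^{-1/2}.
\]
\end{prop}

\begin{proof}
Fix $B=B_i$, and use the notation of Lemma \ref{lem-harm}. On $B^\delta$, we have
$\varphi\le X+\|\varphi\|_B$. If the stated inequality holds somewhere in $B^\delta$, then
$X+\lambda\avg_w|Y_w|>2k-R$, where $\lambda=C(R+1)$ and $w$ ranges over $B^{\delta/2}$. Put
$u=2k-R-1$. By Markov's inequality and convexity, the probability of this event is at most
\[
\E\big(X+\lambda\avg_w|Y_w|-u\big)_+\le
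\avg_w\big[\E(X+\lambda Y_w-u)_++\E(X-\lambda Y_w-u)_+\big].
\]
By \eqref{eq-size}, $\var X\le k+C$. By Lemma \ref{lem-harm}, each of the centered Gaussian
variables $X\pm\lambda Y_w$ therefore has variance at most $v=k+O_R(1)$. Each expectation on the
right is then at most
\[
v^{3/2}u^{-2}\e^{-u^2/2v}\lesssim_Rk^{-1/2}\e^{-2k}=k^{-1/2}K^{-2}.
\]
Summing over the $K^2$ boxes completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm-limit} and \ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Fix $K$ and $\delta$, and rescale space by $1/N$. The covariance of $\varphi$ equals
$H_{D_N}-H_{B_i}$ for two points of the same box $B_i$, and equals $G_{D_N}$ for points of
different boxes. By \eqref{eq-green} and \eqref{eq-conv}, it converges uniformly on
$U^\delta\times U^\delta$ to a continuous kernel. The functions $\gamma_{B_i}$ also converge
uniformly to continuous functions. By Lemma \ref{lem-harm}, the Lipschitz norms
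$\|\varphi\|_{B_i}$ are tight. So, after interpolation, $\varphi$ converges in law, in the uniform
norm, to a continuous Gaussian field on $\bigcup_iK^{-1}(i+[\delta,1-\delta]^2)$. The Riemann sums
$Z_{N,K,\delta}$ therefore converge in law.

Now fix $t$ and a small $\eps>0$. Take $R\ge(|t|+1)/\eps$ large enough for Proposition
\ref{prop-tail}; this choice does not depend on $K$. Define
\[
f=b_N+t-b_L-\varphi=2k-\varphi+t+o(1),
\]
where the $o(1)$ is deterministic. Let $f_i$ be the restriction of $f$ to $B_i^\delta$, translated
to $D_L^\delta$. By the Markov property,
\begin{equation}\label{eq-product}
\P\big(\max_{U^\delta}h\le b_N+t\mid\varphi\big)=\prod_i\big(1-p_L(f_i)\big).
\end{equation}
Let $\Omega$ be the event that, for every $i$,
\[
2k-\varphi\ge2R(1+\|\varphi\|_{B_i})\quad\text{and}\quad f\le\Lambda\qquad\text{on }B_i^\delta .
\]
By Proposition \ref{prop-coarse} and the tightness of $\max_{U^\delta}|\varphi|$, for each large
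$K$ we can choose $\Lambda$ so that $\P(\Omega^c)\le\eps+O_R(k^{-1/2})$ for all large $N$.

On $\Omega$, and for large $N$, each $f_i$ satisfies \eqref{eq-f} in $D_L$, and
$|f/(2k-\varphi)-1|\le\eps$ on $U^\delta$. Proposition \ref{prop-tail} then gives
\[
\max_ip_L(f_i)\le\eps,\qquad\sum_ip_L(f_i)=(1+O(\eps))\,\e^{-2t}Z_{N,K,\delta},
\]
with an absolute implicit constant. Since $\sup_{u\ge0}|\e^{-(1+O(\eps))u}-\e^{-u}|=O(\eps)$, the
product in \eqref{eq-product} equals $\exp(-\e^{-2t}Z_{N,K,\delta})+O(\eps)$ on $\Omega$. Take
expectations, and let $N\to\infty$, then $K\to\infty$, and then $\eps\searrow0$. For every
$\delta$, we obtain
\[
\lim_{K\to\infty}\limsup_{N\to\infty}
\big|\P\big(\max_{U^\delta}h\le b_N+t\big)-\E\exp(-\e^{-2t}Z_{K,\delta})\big|=0 .
\]
Together with Proposition \ref{prop-boundary}, this proves \eqref{eq-limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
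We work in the compact space $[0,\infty]$, on which $u\mapsto\exp(-\e^{-2t}u)$ is continuous. For
each $\delta$, let $Z_\delta$ be a subsequential limit in law of $Z_{K,\delta}$ as $K\to\infty$.
Let $Z$ be a subsequential limit in law of $Z_\delta$ as $\delta\searrow0$. Since the law of $M_N$
depends on neither $K$ nor $\delta$, \eqref{eq-limit} implies that
\[
\lim_{N\to\infty}\P(M_N\le b_N+t)=\E\exp(-\e^{-2t}Z)\qquad\text{for every }t\in\R .
\]
By Lemma \ref{lem-rough}, the right side tends to $1$ as $t\to\infty$, and to $0$ as
$t\to-\infty$. Hence $0<Z<\infty$ almost surely. The limit is thus a continuous distribution
function, and in particular it is nondegenerate. Finally, $\eta^*_{N+1}-m_{N+1}$ has the law of
$\sqrt{2/\pi}\,(M_N-b_N)+o(1)$, and the substitution $x=\sqrt{2/\pi}\,t$ turns $\e^{-2t}$ into
$\e^{-\sqrt{2\pi}\,x}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biskup20}
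M.~Biskup. Extrema of the two-dimensional discrete Gaussian free field. In \emph{Random Graphs,
Phase Transitions, and the Gaussian Free Field}, Springer Proc. Math. Stat. 304, 2020.
arXiv:1712.09972.

\bibitem{BL18}
M.~Biskup and O.~Louidor. Full extremal process, cluster law and freezing for the
two-dimensional discrete Gaussian free field. \emph{Adv. Math.} 330 (2018). arXiv:1606.00510.

\bibitem{BDG01}
E.~Bolthausen, J.-D.~Deuschel and G.~Giacomin. Entropic repulsion and the maximum of the
two-dimensional harmonic crystal. \emph{Ann. Probab.} 29 (2001).

\bibitem{BDZ11}
E.~Bolthausen, J.-D.~Deuschel and O.~Zeitouni. Recursions and tightness for the maximum of the
discrete, two dimensional Gaussian free field. \emph{Electron. Commun. Probab.} 16 (2011).

\bibitem{Bramson83}
M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves.
\emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

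\bibitem{BDZ16}
M.~Bramson, J.~Ding and O.~Zeitouni. Convergence in law of the maximum of the two-dimensional
discrete Gaussian free field. \emph{Comm. Pure Appl. Math.} 69 (2016). arXiv:1301.6669.

\bibitem{BZ12}
M.~Bramson and O.~Zeitouni. Tightness of the recentered maximum of the two-dimensional discrete
Gaussian free field. \emph{Comm. Pure Appl. Math.} 65 (2012). arXiv:1009.3443.

\bibitem{DH91}
F.~M.~Dekking and B.~Host. Limit distributions for minimal displacement of branching random
walks. \emph{Probab. Theory Related Fields} 90 (1991).

\bibitem{Ding13}
J.~Ding. Exponential and double exponential tails for maximum of two-dimensional discrete
Gaussian free field. \emph{Probab. Theory Related Fields} 157 (2013).

\bibitem{DRZ17}
J.~Ding, R.~Roy and O.~Zeitouni. Convergence of the centered maximum of log-correlated Gaussian
fields. \emph{Ann. Probab.} 45 (2017). arXiv:1503.04588.

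\bibitem{DZ14}
J.~Ding and O.~Zeitouni. Extreme values for two-dimensional discrete Gaussian free field.
\emph{Ann. Probab.} 42 (2014). arXiv:1206.0346.

\bibitem{DMS21}
B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees.
\emph{Ast\'erisque} 427 (2021).

\bibitem{GL20}
S.~Gufler and O.~Louidor. Ballot theorems for the two-dimensional discrete Gaussian free field.
arXiv:2012.11467.

\bibitem{HMP26}
H.~Hedenmalm, P.~Mozolyako and D.~Panov. Discrete Gaussian free field via Hadamard's formula.
arXiv:2603.14776.

\bibitem{LL10}
G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University
Press, 2010.

\bibitem{Lupu16}
T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44
(2016).

\bibitem{Madaule15}
T.~Madaule. Maximum of a log-correlated Gaussian field. \emph{Ann. Inst. Henri Poincar\'e
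Probab. Stat.} 51 (2015). arXiv:1307.1365.

\bibitem{Novikov81}
A.~A.~Novikov. On estimates and the asymptotic behavior of nonexit probabilities of a Wiener
process to a moving boundary. \emph{Math. USSR Sbornik} 38 (1981).

\bibitem{Prekopa73}
A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34
(1973).

\end{thebibliography}

\end{document}
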